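# Exact thermal properties and specific-heat bounds of the q-deformed Dirac oscillator in one and two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we determine the thermal properties of the q-deformed Dirac oscillator without expanding in the deformation. For real $q$ and any mass, the partition function is written as a high-temperature series which converges at every temperature. We then prove that, at equal entropy, a real deformation never increases the specific heat $C$. For the one-dimensional oscillator, $C<2k_B$ holds for all real $q$ and all temperatures if and only if $\hbar\omega\le mc^2$. In two dimensions the condition is $\hbar\omega\le mc^2/2$. For any mass, graphene included, we prove $C<\frac{22}{9}k_B$ when $q$ is real, and $C<3k_B$ for every pure phase which admits a Fock space. In both deformed cases $C$ vanishes at high temperature. The limits $6k_B$ and $5k_B$ reported earlier are therefore artifacts of the first-order expansion.

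## I. Introduction

The q-oscillator of Biedenharn and Macfarlane [1,2] is the simplest building block of quantum algebras, and it has served as a model of anharmonic spectra in nuclei and molecules [3]. Its thermodynamics differs strongly from that of the ordinary oscillator. Man'ko et al. [4] found that its specific heat falls as $1/\ln T$ for real $q$. Tierz [5] related exponentially growing spectra to log-periodic oscillations. Eckstein, Iochum and Sitarz [6] used the Mellin transform to obtain an exact heat trace for such a spectrum on the Podleś sphere.

The Dirac oscillator (DO) [7] is the relativistic counterpart of the harmonic oscillator. Pacheco et al. [8] showed that its specific heat in one dimension tends to $2k_B$ at high temperature. Frassino et al. [9] gave the full Hurwitz zeta series of the undeformed partition function, and they observed numerically that the specific heat need not be monotonic.

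The q-deformed DO was solved by Hatami and Setare [10] and by Boumali and Hassanabadi [11]. With $q=e^{\eta}$ or $q=e^{i\eta}$, the latter authors computed the partition function to order $\eta^2$. For a pure phase they reported the high-temperature limits $6k_B$ for the DO and $5k_B$ for graphene. The value $6k_B$ was later reported for q-deformed graphene with Rashba coupling [12]. The recent study of Pedraza et al. [13], which uses the asymmetric q-number, also works to first order. To our knowledge, no treatment covers all deformations and temperatures, and no sharp bound on the specific heat is known even at $q=1$.

The aim of this paper is to supply both. Our main results are the exact partition function (9), the comparison law (18), the sharp bound (23), and the bounds (26) and (36) for arbitrary mass. The contour method follows Refs. [6,9]. The comparison law extends an argument of Melbourne and Palafox-Castillo [14], who compared log-concave sequences with geometric ones. In thermal language, they proved $C<k_B$ for spectra with non-decreasing gaps, a condition which the DO does not satisfy. Related comparisons for continuous distributions appear in Ref. [15].

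Sec. II reviews the model. Sec. III gives the exact partition function and its limits. Sec. IV proves the bounds and applies them to the DO and to graphene. Sec. V concludes.

## II. The q-deformed Dirac oscillator: a review

The q-boson operators obey $aa^+-q^{-1}a^+a=q^N$. On the Fock space, $a^+a|n\rangle=[n]|n\rangle$, with

$$[n]=\frac{\sinh\eta n}{\sinh\eta}\quad(q=e^\eta),\qquad [n]=\frac{\sin\eta n}{\sin\eta}\quad(q=e^{i\eta}).\tag{1}$$

We call these the real case and the pure phase. Both expressions are even in $\eta$, so we take $\eta\ge0$.

In one and two dimensions the Hamiltonian has the Jaynes–Cummings form [10,11]

$$H=\begin{pmatrix}mc^2&g\,a^+\\ g^*a&-mc^2\end{pmatrix}.\tag{2}$$

We measure energies in units of $|g|$, and put $\mu=mc^2/|g|$ and $\beta=|g|/k_BT$. The positive branch of the spectrum is

$$E_n=\sqrt{\mu^2+[n]}.\tag{3}$$

With $r=\hbar\omega/mc^2$, one has $\mu^2=1/(2r)$ in one dimension and $\mu^2=1/(4r)$ in two. Reference [11] takes $r=1$. Graphene corresponds to $\mu=0$ and $|g|=\sqrt2\,\hbar v_F/l_B$.

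Throughout, we use the ensemble of Refs. [8,11]: Boltzmann statistics on the positive branch, with each $n$ counted once. With $S$ and $C$ in units of $k_B$,

$$Z=\sum_ne^{-\beta E_n},\quad F=-\frac{\ln Z}{\beta},\quad U=-\partial_\beta\ln Z,\quad S=\ln Z+\beta U,\quad C=\beta^2\partial_\beta^2\ln Z.\tag{4}$$

Thus $C$ is the variance of $X_n=\beta E_n$. In particular, $C\le\langle(X-x_0)^2\rangle$ for any number $x_0$.

## III. Exact partition function

### A. Real q

Let $\eta>0$, and define

$$y=\frac{\beta}{\sqrt{2\sinh\eta}},\qquad Q(u)=1+2\mu^2\sinh\eta\;u-u^2,\qquad Q(u)^{-s/2}=\sum_{k\ge0}P_k(s)u^k.\tag{5}$$

The $P_k$ are polynomials in $s$, and Eq. (3) becomes $\beta E_n=y\,e^{\eta n/2}Q(e^{-\eta n})^{1/2}$.

Let $n_0$ be the least integer with $[n_0]>\mu^2$. In all the cases of Ref. [11], $n_0=1$. The defining inequality says that $Q(-e^{-\eta n_0})>0$, so we can choose $\rho>e^{-\eta n_0}$ with $Q(-\rho)>0$. On the disc $|u|\le\rho$ we then have $|Q-1|<1$, and hence $|\arg Q|<\pi/2$. Cauchy's estimate gives

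$$|P_k(s)|\le\rho^{-k}K^{|\mathrm{Re}\,s|}e^{\pi|\mathrm{Im}\,s|/4}.\tag{6}$$

Here and below, $K$ denotes a constant depending only on $\eta$ and $\mu$.

For $\mathrm{Re}\,s>0$, summing the geometric series in $n$ gives $\sum_{n\ge n_0}(\beta E_n)^{-s}=y^{-s}D(s)$, where

$$D(s)=\sum_{k\ge0}P_k(s)\,\frac{e^{-\eta n_0(k+s/2)}}{1-e^{-\eta(k+s/2)}}.\tag{7}$$

By Eq. (6), this series is meromorphic in the whole plane. Its poles are at most simple, and they lie at $s_{kj}=-2k+4\pi ij/\eta$, $j\in\mathbb Z$, with residues $(2/\eta)P_k(s_{kj})$. Outside discs of any fixed radius around these points, $D(s)=O(K^{|\mathrm{Re}\,s|}e^{\pi|\mathrm{Im}\,s|/4})$.

The Cahen–Mellin formula now gives

$$Z=\sum_{n<n_0}e^{-\beta E_n}+\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\Gamma(s)D(s)y^{-s}\,ds.\tag{8}$$

We move the contour to $\mathrm{Re}\,s=-2p-\frac12$, with $p$ a positive integer, using horizontal segments at $\mathrm{Im}\,s=\pm2\pi(2j+1)/\eta$. These segments contribute nothing as $j\to\infty$, by Stirling's formula. On the new line, the recurrence for $\Gamma$ gives

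$$\left|\Gamma\left(-2p-\tfrac12+it\right)\right|\le\frac{2\sqrt{2\pi}\,e^{-\pi|t|/2}}{(2p)!}.$$

The remaining integral is therefore $O\big((Ky)^{2p+1/2}/(2p)!\big)$, and it vanishes as $p\to\infty$ for every $y$. Collecting the residues, we obtain

$$\boxed{\begin{aligned}Z={}&\sum_{n<n_0}e^{-\beta E_n}+\sum_{l\ge0}\frac{(-y)^l}{l!}D_l+\frac2\eta\sum_{k\ge0}\frac{P_k(-2k)\,y^{2k}}{(2k)!}\big[\psi(2k+1)-\ln y\big]\\&+\frac2\eta\sum_{k\ge0}\sum_{j\ne0}\Gamma(s_{kj})P_k(s_{kj})\,y^{-s_{kj}}.\end{aligned}}\tag{9}$$

Here $\psi$ is the digamma function, and $D_l$ is the constant term of the Laurent expansion of Eq. (7) at $s=-l$.

The bound on $D$ gives $D_l=O(K^l)$, and we also have $|\Gamma(s_{kj})|\le|\Gamma(4\pi ij/\eta)|/(2k)!$. Together with Eq. (6), these estimates show that all the series converge absolutely for every $y>0$ and can be differentiated term by term. Equations (4) and (9) thus determine all the thermal quantities.

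To read off the high-temperature behavior, put

$$L=\ln\frac1y,\qquad\Phi_k(L)=\sum_{j\ne0}\Gamma\Big(k+\frac{4\pi ij}{\eta}\Big)e^{4\pi ijL/\eta}.$$

Each $\Phi_k$ is bounded and has period $\eta/2$. Since $P_0=1$ and $P_k(0)=0$ for $k\ge1$, we have $D_0=\frac12-n_0$. Hence, with $\gamma$ Euler's constant,

$$Z=\frac2\eta\big[L-\gamma+\Phi_0(L)\big]+\frac12+O(y),\tag{10}$$

$$S=\ln\frac{2L}\eta+O(L^{-1}),\qquad\beta U=\frac{1+\Phi_1}{L}+O(L^{-2}),\qquad C=\frac{1+\Phi_2}{L}+O(L^{-2}).\tag{11}$$

So $C\to0$ for every $\eta>0$. This is the relativistic analogue of the law of Ref. [4], including its log-periodic modulation.

### B. Pure phase

For $q=e^{i\eta}$ with $0<\eta<\pi$, the numbers $|E_n|$ are bounded. The sum of $e^{-\beta E_n}$ over all $n\ge0$ therefore diverges at every temperature. The same is true for the bounded q-number $(1-q^n)/(1-q)$, $0<q<1$, of Ref. [13].

As usual for q-oscillators, the range of $n$ is fixed by positivity of the norms $\|(a^+)^n|0\rangle\|^2=[1][2]\cdots[n]$. Let $d$ be the least integer with $d\eta\ge\pi$. Then $[1],\dots,[d-1]$ are positive and $d\eta<2\pi$, so $[d]<0$ unless $d\eta=\pi$. A Fock space thus exists only for $\eta=\pi/d$ with $d\ge2$, and its dimension is $d$. We call these phases admissible. For them,

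$$Z=\sum_{n=0}^{d-1}\exp\left(-\beta\sqrt{\mu^2+\frac{\sin\eta n}{\sin\eta}}\right),\qquad C\le\frac{\beta^2}{4\sin\eta}.\tag{12}$$

The inequality holds because all the $X_n$ lie in an interval of length $\beta/\sqrt{\sin\eta}$. Again $C\to0$ at high temperature.

### C. Discussions

We can now locate the origin of the value $6k_B$. Let $\eta\to0$ with $\mu$ and $\xi=\beta/\sqrt\eta$ fixed. The sums $\eta\sum_nX_n^ke^{-X_n}$, $k=0,1,2$, are Riemann sums in $v=\eta n$. By dominated convergence, $\eta Z\to\mathcal Z_\pm(\xi)$ and $C\to\xi^2(\ln\mathcal Z_\pm)''$, where

$$\mathcal Z_+=\int_0^\infty\frac{2u\,e^{-\xi u}}{\sqrt{1+u^4}}\,du,\qquad\mathcal Z_-=2\int_0^1\frac{2u\,e^{-\xi u}}{\sqrt{1-u^4}}\,du.\tag{13}$$

The upper sign is for real $q$, with $u^2=\sinh v$. The lower sign is for the pure phase, with $u^2=\sin v$. For large $\xi$, Watson's lemma gives

$$\mathcal Z_\pm\sim\text{const}\sum_{k\ge0}(\pm1)^k\binom{-1/2}{k}\frac{(4k+1)!}{\xi^{4k+2}},\qquad \xi^2(\ln\mathcal Z_\pm)''=2\mp\frac{1200}{\xi^4}+O(\xi^{-8}).\tag{14}$$

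The expansion parameter is therefore $\xi^{-4}=\eta^2/\beta^4$, which grows as $T^4$, and the series diverges. If the pure-phase series is cut at order $\eta^{2k}$ and then used for $T\to\infty$, its last term gives $C\to4k+2$.

The limit $6k_B$ of Ref. [11] is the case $k=1$. The next orders would give $10k_B$, $14k_B$, and so on. The value $5k_B$ arises in the same way, except that the first-order sum for graphene in Ref. [11] contains $n^2$ in place of $n^{5/2}$.

Equation (14) does confirm one qualitative feature of Ref. [11]: a small admissible phase lifts $C$ above $2$ at some temperatures, for every mass. We now determine how large $C$ can become.

## IV. Thermal properties at all temperatures

### A. Comparison at equal entropy

We use the classical two-crossing criterion [16]. Suppose that a function $\Delta(t)$ is non-negative on an interval and non-positive outside it. Then

$$\int\Delta\,dt=\int t\,\Delta\,dt=0\quad\Longrightarrow\quad\int t^2\Delta\,dt\le0.\tag{15}$$

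If the interval has finite ends $t_1,t_2$, this follows by integrating $(t-t_1)(t-t_2)\Delta\le0$. Otherwise $\Delta$, or some $(t-t_1)\Delta$, has constant sign and zero integral, so $\Delta=0$ almost everywhere.

Consider two spectra $E_n$ and $\tilde E_n=\varphi(E_n)$, with $\varphi$ convex and strictly increasing. By linear interpolation and extrapolation, we may assume that $\varphi$ has these properties on the whole real line. Choose the two temperatures so that the entropies are equal.

Put $I_n=\beta E_n+\ln Z$. This quantity has mean $S$ and variance $C$. If $\mathcal M(t)$ is the number of $n$ with $I_n\le t$, then

$$\int\mathcal Me^{-t}dt=1,\qquad\int t\,\mathcal Me^{-t}dt=S+1,\qquad\int t^2\mathcal Me^{-t}dt=C+S^2+2S+2.\tag{16}$$

For the second spectrum, $\tilde I_n=\chi(I_n)$ with $\chi$ convex and strictly increasing. The set where $\chi(t)\le t$ is an interval. On it $\tilde{\mathcal M}\ge\mathcal M$, and outside it $\tilde{\mathcal M}\le\mathcal M$. Applying Eq. (15) to $\Delta=(\tilde{\mathcal M}-\mathcal M)e^{-t}$ gives $\tilde C\le C$. Thus *a convex increasing map of the spectrum cannot raise the specific heat at equal entropy*. For $E_n=n$, this is essentially the argument of Ref. [14].

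The mass acts by such a map, $\varphi(E)=\sqrt{\mu^2+E^2}$. So for real $q$ and for every admissible phase,

$$C(S;q,\mu)\le C(S;q,0).\tag{17}$$

A real deformation also acts by such a map. To see this, treat $n>0$ as continuous, and put $E=\sqrt{\mu^2+n}$, $\tilde E=\sqrt{\mu^2+[n]}$, $v=\eta n$ and $B=\mu^2\sinh\eta+\sinh v$. With primes denoting $d/dn$,

$$\begin{aligned}\frac{2B}{\eta}\left(\frac{\tilde E''}{\tilde E'}-\frac{E''}{E'}\right)&=2B\tanh v-\cosh v+\frac{B}{\mu^2\eta+v}\\&\ge\frac{2\sinh^2v}{\cosh v}-\cosh v+1=\frac{(\cosh v-1)(\cosh v+2)}{\cosh v}>0.\end{aligned}$$

Hence $d\tilde E/dE=\tilde E'/E'$ increases, and $\tilde E$ is a convex function of $E$. We conclude that, for real $q$,

$$\boxed{C(S;q,\mu)\le C(S;1,\mu)\le C(S;1,0).}\tag{18}$$

As $T$ increases, $S$ increases continuously from $0$ to $\infty$, or to $\ln d$ for an admissible phase. Equations (17) and (18) therefore cover every temperature. Moreover, $C$ is continuous at $\eta=0$ for fixed $\beta$, by dominated convergence, since $[n]\ge n$ for real $q$. It follows that

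$$\sup_{\eta>0}\ \sup_T\,C(T;e^\eta,\mu)=\sup_T\,C(T;1,\mu).\tag{19}$$

It remains to bound the undeformed oscillator.

### B. Real q: the sharp bound $2k_B$

We start from the standard integral

$$e^{-\beta E}=\frac{\beta}{2\sqrt\pi}\int_0^\infty t^{-3/2}e^{-\beta^2/4t}e^{-tE^2}dt.$$

For $q=1$, the sum over $n$ is geometric, and

$$Z=\frac\beta{2\sqrt\pi}\int_0^\infty t^{-5/2}e^{-\beta^2/4t}\,h(t)\,dt,\qquad h(t)=e^{-(\mu^2-\frac12)t}\,\frac{t/2}{\sinh(t/2)}.\tag{20}$$

The function $\ln h$ is concave, because $(\ln h)''=-t^{-2}+[2\sinh(t/2)]^{-2}<0$.

Suppose that $\mu^2\ge\frac12$. Then also $h'<0$. Substituting $t=\beta^2s$ in Eq. (20) shows that $\partial_\beta(\beta^2Z)<0$, that is, $\beta U>2$.

We compare $h$ with $e^{-\lambda^2t}$, for which the integral (20) is elementary. With $z=\lambda\beta$,

$$Z_\lambda=\frac{2(1+z)e^{-z}}{\beta^2},\qquad\beta U_\lambda=2+\frac{z^2}{1+z},\qquad C_\lambda=2-\frac{z^2}{(1+z)^2}.\tag{21}$$

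Fix $\beta$. Since $\beta U>2$, there are constants $\lambda>0$ and $A>0$ such that $Z=AZ_\lambda$ and $\partial_\beta Z=A\,\partial_\beta Z_\lambda$ at this $\beta$. These two conditions say that the function

$$\delta(t)=t^{-5/2}e^{-\beta^2/4t}\big[h(t)-Ae^{-\lambda^2t}\big]$$

satisfies $\int\delta\,dt=\int t^{-1}\delta\,dt=0$.

By concavity of $\ln h$, the function $\delta$ is non-negative on an interval and negative outside it. Equation (15), in the variable $1/t$, gives $\int t^{-2}\delta\,dt\le0$. Differentiating Eq. (20) twice, we get $\partial_\beta^2Z\le A\,\partial^2_\beta Z_\lambda$. Hence $C\le C_\lambda<2$.

For the converse we use the convergent series for $q=1$, obtained in Ref. [9] from the residues of $\Gamma(s)\zeta_H(s/2,1+\mu^2)\beta^{-s}$:

$$Z=e^{-\beta\mu}+\frac2{\beta^2}+\sum_{l\ge0}\frac{(-\beta)^l}{l!}\,\zeta_H\Big(-\frac l2,1+\mu^2\Big).\tag{22}$$

Its constant term is $\frac12-\mu^2$, so $C=2+(\frac12-\mu^2)\beta^2+O(\beta^3)$. Thus $C$ tends to $2$ for every mass, and it exceeds $2$ at small $\beta$ when $\mu^2<\frac12$. Using Eqs. (18) and (19), we arrive at

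$$\boxed{C<2\ \text{ for all real }q\text{ and all }T\iff\mu^2\ge\tfrac12.}\tag{23}$$

The constant $2$ cannot be lowered for any mass.

### C. Real q: arbitrary mass

By Eq. (18), it suffices to treat $q=1$ and $\mu=0$. Write

$$\frac{1}{1-e^{-t}}=\frac1t+\frac12+\ell(t).$$

The function $\ell$ rises from $0$ to $\frac12$, since $\ell'=t^{-2}-[2\sinh(t/2)]^{-2}>0$. An integration by parts in Eq. (20) gives

$$Z=\frac2{\beta^2}+\int_0^\infty\ell'(t)\,(1+\operatorname{erf}z)\,dt,\qquad z=\frac\beta{2\sqrt t}.\tag{24}$$

Consider the operator $\mathcal L=\beta^2\partial_\beta^2+\frac83\beta\partial_\beta-\frac23$. It annihilates $\beta^{-2}$, and

$$\frac{\mathcal LZ}{Z}=\Big\langle\big(X-\tfrac43\big)^2\Big\rangle-\frac{22}9.$$

The power series of $e^{z^2}\operatorname{erf}z$ has positive coefficients, so $\operatorname{erf}z\ge\frac2{\sqrt\pi}e^{-z^2}(z+\frac23z^3)$. Therefore

$$\begin{aligned}\tfrac32\,\mathcal L(1+\operatorname{erf}z)&=\frac2{\sqrt\pi}(4z-3z^3)e^{-z^2}-\operatorname{erf}z-1\\&\le\frac{6z}{\sqrt\pi}\Big(1-\frac{11}9z^2\Big)e^{-z^2}-1\\&\le\frac{6z}{\sqrt\pi}e^{-20z^2/9}-1\le\sqrt{\frac{81}{10\pi e}}-1<0.\end{aligned}\tag{25}$$

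Thus $\mathcal LZ<0$, and

$$\boxed{C<\tfrac{22}9\quad\text{for all real }q,\text{ all }\mu\text{ and all }T.}\tag{26}$$

This constant is close to optimal. At $\mu=0$ and $\beta=1$, the first terms of Eq. (22) give $Z\approx2.670$, $\partial_\beta Z\approx-3.863$ and $\partial^2_\beta Z\approx11.941$. Hence $C\approx2.38$ there, while $22/9\approx2.44$.

### D. Pure phase

Let $\eta=\pi/d$. The levels now crowd at the top of the band, so a separate argument is needed. By Eq. (17) we may take $\mu=0$. Put

$$x^2=\frac{\beta^2}{\sin\eta},\qquad b^2=\eta x^2,\qquad X(n)=x\sqrt{\sin\eta n}\quad(0\le n\le d).$$

To prove $C<3$, it suffices to show that

$$\Sigma=\sum_{n=0}^{d-1}f(X_n)<0,\qquad f(X)=\Big[\big(X-\tfrac43\big)^2-3\Big]e^{-X}.\tag{27}$$

We have $f(0)=-\frac{11}9$ and

$$w(X)\equiv-f'(X)=\big(X-\tfrac13\big)\big(X-\tfrac{13}3\big)e^{-X}.$$

The maximum of $f$ on $X\ge0$ is $f(\frac{13}3)=6e^{-13/3}<0.08$.

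The set of real $n\in[0,d]$ with $X(n)\le X$ has length $2\nu(X)$, where

$$\nu(X)=\frac1\eta\arcsin\Big[\min\Big(1,\frac{X^2}{x^2}\Big)\Big]\le\frac{\pi X^2}{2b^2}.\tag{28}$$

The number $M(X)$ of levels with $X_n\le X$ equals $1+2\lfloor\nu\rfloor$ for $X<x$, and $d$ otherwise. In both cases $1\le M\le1+2\nu$.

#### 1. Three elementary ranges

If $x^2<12$, Eq. (12) already gives $C<3$. If $d\le12$, then $\Sigma<-\frac{11}9+11(0.08)<0$. If $b^2\ge10$, we replace $X_n$ by $\max(X_n,\frac{13}3)$ for $n\ge1$, which can only increase $f$. This gives

$$\Sigma\le-\frac{11}9+\int_{13/3}^\infty w\,(M-1)\,dX\le-\frac{11}9+\frac{282\,\pi e^{-13/3}}{b^2}<-\frac{11}9+1.17<0.\tag{29}$$

From now on we assume $x^2\ge12$, $d\ge13$ and $b^2<10$. Then $b^2/\beta^2=\eta/\sin\eta<1.01$. We write $\Sigma=\Sigma_0+\Sigma_1$, where $\Sigma_0=\int_0^df(X(n))\,dn$.

#### 2. The continuous part

Write $\nu=(X^2/b^2)[1+\epsilon(X^2/x^2)]$, with $\epsilon(s)=s^{-1}\arcsin[\min(1,s)]-1$. Since $\int_0^\infty wX^2dX=-\frac{10}9$,

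$$b^2\Sigma_0=2b^2\int_0^\infty w\,\nu\,dX=-\frac{20}9+2\int_0^\infty wX^2\,\epsilon(X^2/x^2)\,dX.\tag{30}$$

The function $\epsilon$ is positive for $0<s<\pi/2$ and negative beyond. Where it is negative, $X>\sqrt{6\pi}>\frac{13}3$, so $w>0$. That part of the integral is negative and can be dropped. For the remaining part we use

$$\int_0^{\pi/2}\epsilon(s)\frac{ds}s=\Big(1-\frac\pi2+\ln2\Big)+\Big(\frac\pi2-1-\ln\frac\pi2\Big)=\ln\frac4\pi,$$

where the two brackets come from $s<1$ and $s>1$.

We also have $X^3w<5.6$ for all $X\ge0$. This is clear for $X\le\frac{13}3$. For larger $X$, the function $\ln(X^3w)$ is concave. Its derivative lies in $(0,0.002)$ at $X=6.8$ and is negative at $X=6.9$, while $X^3w<5.59$ at $X=6.8$. Hence

$$b^2\Sigma_0\le-\frac{20}9+5.6\ln\frac4\pi<-0.86.\tag{31}$$

#### 3. The correction due to discreteness

Let $G(\sigma)=f(\sqrt\sigma)$. We have $G(s)=\int_0^\infty G''(\sigma)(\sigma-s)_+\,d\sigma$, where $(\cdot)_+$ is the positive part. So

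$$\Sigma_1=\int_0^\infty G''R\,d\sigma,\qquad R(\sigma)=\sum_{n=0}^{d-1}(\sigma-X_n^2)_+-\int_0^d\big(\sigma-X(n)^2\big)_+dn.\tag{32}$$

The function $\phi(n)=(\sigma-X(n)^2)_+$ is convex, with $\phi(0)=\phi(d)$ and $\phi'(d)=-\phi'(0)=b^2$. Thus $R$ is its trapezoidal error,

$$R=\frac12\int_0^d\{n\}(1-\{n\})\,d\phi'(n),$$

where $\{n\}$ is the fractional part. It follows that $0\le R\le b^2/4$.

We also have $R(0)=0$ and $R'(\sigma)=M(\sqrt\sigma)-2\nu(\sqrt\sigma)\le1$. Concavity gives $X(n)^2\ge\beta^2n$ on $[0,1]$, so $R'\ge1-2\sigma/\beta^2$ for $\sigma\le\beta^2$. Altogether,

$$\sigma\Big(1-\frac\sigma{\beta^2}\Big)_+\le R(\sigma)\le\min\Big(\sigma,\frac{b^2}4\Big).\tag{33}$$

A direct calculation gives

$$\begin{aligned}G''(X^2)&=\frac{9X^3-51X^2+13X+13}{36X^3}\,e^{-X},\\ J(X)&\equiv\int_0^{X^2}\sigma G''\,d\sigma=\frac{22+35X+24X^2-9X^3}{18}\,e^{-X}-\frac{11}9.\end{aligned}\tag{34}$$

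The cubic in $G''$ has two positive roots, $X_a\in(0.70,0.71)$ and $X_b\in(5,6)$, and it is negative between them. Since $J(0.7)<0.30$ and $J'<1$ on $[0.7,X_a]$, we have $0<J(X_a)<0.31$. Also $J(\frac32)=\frac{785}{144}e^{-3/2}-\frac{11}9<0$.

We now split the integral (32) into four parts and use Eq. (33).

- On $(0,X_a^2)$ we have $G''>0$ and $R\le\sigma$. The contribution is at most $J(X_a)$.
- On $(X_a^2,\frac94)$ we have $G''<0$ and $R\ge\sigma\big(1-\frac9{4\beta^2}\big)_+$. Since $J(\frac32)<0$, the contribution is at most $-J(X_a)\big(1-\frac9{4\beta^2}\big)_+$.
- On $(\frac94,X_b^2)$ the contribution is non-positive.
- On $(X_b^2,\infty)$ we have $G''>0$ and $\int G''d\sigma=w(X_b)/(2X_b)\le\frac12e^{-16/3}<\frac1{400}$. The contribution is at most $b^2/1600$.

Adding them, we find

$$b^2\Sigma_1\le\frac94J(X_a)\frac{b^2}{\beta^2}+\frac{b^4}{1600}<0.705+0.063<0.77.\tag{35}$$

Equations (31) and (35) give $\Sigma<0$. Therefore

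$$\boxed{C<3\quad\text{for every admissible phase, all }\mu\text{ and all }T.}\tag{36}$$

### E. Application to the Dirac oscillator and to graphene

The condition $\mu^2\ge\frac12$ reads $\hbar\omega\le mc^2$ in one dimension and $\hbar\omega\le mc^2/2$ in two. The one-dimensional oscillator of Ref. [11] thus sits exactly at the threshold, while the two-dimensional oscillator and graphene lie beyond it.

The table collects the results for these three systems, in units of $k_B$. The suprema are taken over both temperature and deformation.

| System | $\sup C$, real $q$ | $\sup C$, admissible phase | Limit $T\to\infty$, $q\ne1$ | Limit in Ref. [11] |
|---|---|---|---|---|
| 1D DO, $r=1$ | exactly $2$ | in $(2,3]$ | $0$ | $6$ |
| 2D DO, $r=1$ | in $(2,\frac{22}9]$ | in $(2,3]$ | $0$ | $6$ |
| Graphene | in $(2,\frac{22}9]$ | in $(2,3]$ | $0$ | $5$ |

By Eq. (19), each supremum for real $q$ equals that of the undeformed system. The lower bounds for the pure phase follow from Eq. (14).

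## V. Conclusion

In this paper, we have replaced the first-order thermodynamics of the q-deformed Dirac oscillator by results valid for every admissible deformation, mass and temperature. At high temperature the specific heat vanishes, as $O(1/\ln T)$ for real $q$ and as $O(T^{-2})$ for a pure phase. A real deformation never raises it at equal entropy. The value $2k_B$ is a ceiling for all real $q$ exactly when $\mu^2\ge\frac12$, and $\frac{22}9k_B$ is a ceiling for every mass. A pure phase can lift the specific heat above $2k_B$, but never to $3k_B$.

These statements concern the positive-energy Boltzmann ensemble. The constant $2$ and its threshold are optimal. We have not determined the optimal constant for the pure phase.
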